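\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\SSS}{\mathfrak S^3}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inter}{int}

\title[The Hessian and the Milnor fibre boundary]{The Hessian and the Milnor fibre boundary of a parametrized surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Pint\'er found a plumbing graph for the Milnor fibre boundary of the image $\{f=0\}$ of a finitely determined germ $(\C^2,0)\to(\C^3,0)$. We give a short proof of their theorem. It shows that each new Euler number of the graph is minus the vanishing order of one entry of the Hessian of $f$ along a branch of the singular locus.
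\end{abstract}

\maketitle

\section{Introduction}

If $f:(\C^3,0)\to(\C,0)$ has an isolated singularity, then the boundary $\partial F$ of its Milnor fibre is diffeomorphic to the link \cite{Mi}, and a resolution graph describes it. If $f$ is singular along a curve $\Sigma$, then the link describes only the part of $\partial F$ away from $\Sigma$. The rest is a bundle of transversal Milnor fibres over the link of $\Sigma$ \cite{Si}. The union is again a plumbed manifold \cite{MP,NSz,Cu}. Its graph can be found by the algorithm of \cite{NSz}, and for some families by more direct methods, see e.g.\ \cite{Sig}.

One such family consists of the images of finitely determined germs $\Phi:(\C^2,0)\to(\C^3,0)$. N\'emethi and Pint\'er \cite{NP} (see also \cite[Chapter 5]{P}) proved that here a plumbing graph $\widehat\Gamma$ of $\partial F$ arises from an embedded resolution graph of the double point curve of $\Phi$ by attaching a standard piece for each branch $\Sigma_j$ of $\Sigma$. This piece carries one integer $\alpha_j$, and the difficulty lies in finding it. Pint\'er and Terpai \cite{PT} later interpreted the gluing in terms of linking numbers in $S^5$, and Gim\'enez Conejero and Pint\'er \cite{GP} used it to compute the signature of $F$. Both works start from the construction of \cite{NP}.

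The proof in \cite{NP} measures the gluing with an auxiliary germ $H$, whose existence is deduced from the Nash transform. It splits $f$ along $\Sigma\setminus\{0\}$ by Cartan's Theorem B, follows the level curves of $H$ in two kinds of pieces, and compares three systems of longitudes. The graph of one of the pieces is determined from its fundamental group and the homology of a Dehn filling.

In this note we prove the theorem without these steps. At a double value of $\Phi$ the resolution provides two vectors $\xi(p_1),\xi(p_2)$ transversal to $\Sigma$, one in each sheet, and we show that
\[
\alpha_j=-\ord_{\Sigma_j}h,\qquad\text{where}\quad h=\Hess f\,\big(\xi(p_1),\xi(p_2)\big).
\]
The reason is that $f$ is essentially $h\cdot xy$ in coordinates $x,y$ dual to these vectors. Smooth coordinates suffice, and a partition of unity supplies them. The graph is then read off from the equation $f=\delta$. The germ $H$ enters only afterwards, when a single identity shows that our $\alpha_j$ are those of \cite{NP}.

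The graph $\widehat\Gamma$ and the use of the manifold $Y$ with its Seifert fibration come from \cite{NP}, and the cutting of $\partial F$ into two parts from \cite{Si}. The principle that a smoothing of a normal crossing pairs the two normal bundles of the double locus, and that this pairing governs the gluing, is familiar from $d$--semistability \cite{Fr} and from the normal connected sum \cite{Go}. None of these results is assumed below. Besides the standard facts recalled in Section~2 we use only elementary differential topology, including Ehresmann's fibration theorem.

Section 2 fixes the notation and the plumbing conventions. In Section 3 we find the graph of $Y$, and in Section 4 that of $\partial F$. Section 5 recovers the formulas of \cite{NP} involving the vertical index, and Section 6 contains examples. Homology has integer coefficients, and a closed curve and its class are denoted by the same symbol.

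\section{Preliminaries}

\subsection{The germ and its double points}
Let $\Phi:(\C^2,0)\to(\C^3,0)$ be finitely determined. By the Mather--Gaffney criterion \cite{Wall}, a small representative is a finite map which, off the origin, is an immersion whose only multiple values are transversal double values. Let $f$ be a reduced equation of the image $X$. Write $\Sigma$ for the closure of the set of double values, $\Sigma^*=\Sigma\setminus\{0\}$, and $D=\Phi^{-1}(\Sigma)$. We assume that $\Sigma^*\ne\emptyset$, since otherwise $\Phi$ is an embedding and $\partial F\simeq S^3$.

Fix a small Milnor sphere $S^5\subset\C^3$. It is transversal to $X\setminus\Sigma$ and to $\Sigma^*$, and $\SSS=\Phi^{-1}(S^5)$ serves as a Milnor sphere for $D$. We study
\[
\partial F=f^{-1}(\delta)\cap S^5
\]
for sufficiently small $\delta\neq0$. After multiplying $f$ by a constant we may take $\delta>0$.

Let $D_1,\dots,D_l$ be the branches of $D$ and $L=\bigcup_i L_i\subset\SSS$ its oriented link. Then $\Phi$ restricts to a double covering $L\to\Upsilon:=\Sigma\cap S^5$. The deck involution $\iota$ preserves the orientation, and $\iota(L_i)=L_{\sigma(i)}$ for an involution $\sigma$ of the indices. The sets $j=\{i,\sigma(i)\}$, which have one or two elements, label the branches $\Sigma_j$ of $\Sigma$ and their links $\Upsilon_j$. We denote by $\tau$ a coordinate on the normalization of $\Sigma_j$.

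\subsection{Plumbing}
We follow \cite{Ne}; all our vertices have genus zero. A \emph{block} is a product $P=S\times S^1$, where $S$ is an oriented sphere with $k\ge1$ open discs removed, together with \emph{section classes} $s_1,\dots,s_k$. Here $s_a$ is a homology class of the $a$--th boundary torus which projects to the oriented boundary of the $a$--th removed disc. If $c$ is the class of the oriented fibre, then the \emph{Euler number} $e$ of the block is defined by
\begin{equation}\label{eq:euler}
e\,c+s_1+\dots+s_k=0\quad\text{in } H_1(P).
\end{equation}
A block is determined up to isomorphism by $k$ and $e$.

The manifold of a plumbing graph has a block for each vertex, with a boundary torus for each adjacent edge or arrow. An edge of sign $\pm$ glues two tori, with section and fibre classes $(s,c)$ and $(s',c')$, by the rule
\begin{equation}\label{eq:edge}
(s,c)=\pm(c',s').
\end{equation}
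Negative edges are marked by $\ominus$. The tori of the arrows remain as boundary components.

\subsection{The embedded resolution of $D$}\label{ss:res}
Let $\pi$ be any good embedded resolution of $(D,0)\subset(\C^2,0)$, and let $\Gamma$ be its graph. We identify the complement of the exceptional curve with the complement of $0$. The strict transform $\tilde D_i$ meets a single exceptional component $E_{v(i)}$. At the intersection point we choose coordinates $(u,w)$ with
\[
E_{v(i)}=\{u=0\},\qquad \tilde D_i=\{w=0\},
\]
and we take $S^5$ so small that $L_i$ lies in this chart.

It is classical that $\Gamma$, with an arrow for each $\tilde D_i$, is a plumbing graph of the oriented exterior of $L$ in $\SSS$, see \cite{EN}. Near $\tilde D_i$ the discs $w={\rm const}$ can be taken as the normal discs of $E_{v(i)}$. Thus on the $i$--th boundary torus the section class is the meridian $M_i$, along which $w$ has winding number $1$. The fibre class is the longitude $L_i^\pi$ along which $w$ has winding number $0$.

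\section{The manifold $Y$}

\subsection{The definition and the graph of $Y$}
For $R>1$ let $A=\{z\in\C: 1/R\le|z|\le R\}$. With $S^1\subset\C$ the unit circle, set
\[
Y=\frac{S^1\times A}{(p,z)\sim(-p,1/z)} .
\]
Its boundary is a copy of $S^1\times\{|z|=R\}$, with homology basis $c=S^1\times\{R\}$ and $M=\{1\}\times\{|z|=R\}$. The next lemma is a form of the $\mathbb{RP}^2$--absorption of \cite{Ne}. We prove it directly.

\begin{lemma}\label{lem:Y}
$Y$ is plumbed along the graph formed by a $(-1)$--vertex which carries an arrow and two $(-2)$--leaves. On $\partial Y$ the fibre class is $c$ and the section class is $-M$.
\end{lemma}

\begin{proof}
The quotient of $A$ by $z\mapsto1/z$ is a disc. Near the fixed point $\pm1$ this involution is $\zeta\mapsto-\zeta$, where $\zeta=(z\mp1)/(z\pm1)$. Remove two small discs $|\zeta|<\rho$ from $A$, and call the rest $A^\circ$. This cuts $Y$ into a circle bundle $P$ with oriented fibre $c$ over a disc with two holes, and two solid tori $V_\pm$ with product coordinates $(\zeta/p,\,p^2)$.

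On $\partial V_\pm$ consider the meridian $\mu_\pm=\{p=1\}$ and the closed curve $s_\pm=\{\zeta=\rho p\}$, where $p$ runs over half of $S^1$. Then
\[
2s_\pm=c+\mu_\pm\quad\text{in }H_1(\partial V_\pm).
\]
Hence $V_\pm$ is a block with fibre $s_\pm$, section class $c$ and Euler number $-2$.

Take $s_+$, $s_-$ and $-M$ as section classes of $P$. The boundary of $\{1\}\times A^\circ$ gives $2M=\mu_++\mu_-=2(s_++s_--c)$ in the torsion free group $H_1(P)$. So $-c+s_++s_--M=0$, and $P$ has Euler number $-1$. Both gluings satisfy \eqref{eq:edge} with the positive sign.
\end{proof}

\section{The boundary of the Milnor fibre}

\subsection{The Hessian along $\Sigma$}\label{ss:h}
Put $\Psi=\Phi\circ\pi$. In the charts of \ref{ss:res} define the holomorphic maps
\[
\xi:\tilde D_i\to\C^3,\qquad \xi=\partial_w\Psi\,|_{w=0}.
\]

\begin{defn}\label{def:alpha}
For $q\in\Sigma^*$ with $\Phi^{-1}(q)=\{p_1,p_2\}$ let
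\[
h(q)=\Hess_q f\,\big(\xi(p_1),\xi(p_2)\big),
\]
where $\Hess f$ is the bilinear form of second partial derivatives. Set $\alpha_j=-\ord_\tau(h|_{\Sigma_j})$.
\end{defn}

Since the Hessian is symmetric, $h$ is a single valued holomorphic function on $\Sigma^*$. It is bounded, so on each branch it is holomorphic at $\tau=0$ too.

Near $q$ there is a \emph{splitting} $f=f_1f_2$, where $f_2$ is an equation of the sheet through $p_1$, and $f_1$ of the sheet through $p_2$. The sheets are transversal, so near $p_n$ we have
\begin{equation}\label{eq:an}
f_n\circ\Psi=a_nw,\qquad f_{3-n}\circ\Psi=0\qquad(n=1,2),
\end{equation}
with holomorphic units $a_n$. As $\Hess_qf=df_1\otimes df_2+df_2\otimes df_1$, we get
\begin{equation}\label{eq:h}
h(q)=a_1(p_1)\,a_2(p_2)\neq0 .
\end{equation}
By the argument principle, the map
\[
\chi=\bar h/|h|:\Upsilon\to S^1
\]
has degree $\alpha_j$ on $\Upsilon_j$. We also regard $\chi$ as an $\iota$--invariant function on $L$.

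\subsection{The form of $f$ near $\Upsilon$}
Let $\Delta\subset\C$ be the closed disc of a small radius $\eta$ about $0$.

\begin{lemma}\label{lem:form}
There is an identification of a closed neighbourhood $N$ of $\Upsilon$ in $S^5$ with
\[
\frac{L\times\Delta\times\Delta}{(p,x,y)\sim(\iota p,y,x)}
\]
which has the following properties.

(a) $\chi(p)\,f=xy$.

(b) $\Phi^{-1}(N)$ is a tubular neighbourhood $L\times\Delta$ of $L$, on which $\Phi(p,x)=(p,x,0)$. In $H_1(L_i\times\partial\Delta)$ one has $M_i=\{p\}\times\partial\Delta$ and $L_i^\pi=L_i\times\{\eta\}$.
\end{lemma}

\begin{proof}
Extend $L\to\Upsilon$ to a double covering $\tilde U\to U$ of a tubular neighbourhood of $\Upsilon$ in $S^5$, which we shrink when needed. Its deck involution is again called $\iota$, and it commutes with the projection $r:\tilde U\to L$. Near $p\in L$ we regard a splitting with $p_1=p$ as a pair of functions on $\tilde U$. We look for a function $x:\tilde U\to\C$ such that near every point of $L$
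\begin{equation}\label{eq:star}
x=g f_1,\quad\text{where $g$ is smooth and $ga_1>0$ on $L$.}
\end{equation}
A change of splitting multiplies $f_1$ and $a_1$ by the same unit, so it does not affect this condition. The condition is convex in $x$, and locally $f_1/(a_1\circ r)$ satisfies it. Hence a partition of unity gives a global solution $x$.

Put $y=x\circ\iota$. Then $xy=Gf$ with $G$ smooth and $\iota$--invariant, and $Gh>0$ on $L$ by \eqref{eq:h} and \eqref{eq:star}. Thus $(\chi\circ r)/G$ is positive on $L$. Multiply $x$ and $y$ by its principal square root. This keeps \eqref{eq:star} and $y=x\circ\iota$, and now $xy=(\chi\circ r)f$.

Since $S^5$ is transversal to $\Sigma^*$, the pair $(df_1,df_2)$ maps each normal space of $\Upsilon\subset S^5$ isomorphically onto $\C^2$. Therefore $(r,x,y):\tilde U\to L\times\C^2$ is an equivariant diffeomorphism near $L$. This gives $N$ and (a).

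Near $L\subset\SSS$ the map $\Phi$ lifts to $\tilde U$ and parametrizes the sheet $\{f_2=0\}=\{y=0\}$. On this sheet $x=ga_1w$ by \eqref{eq:an}, and the factor $ga_1$ is positive on $L$. So $x$ and $w$ have equal winding numbers along every loop in $L_i\times\partial\Delta$, which proves (b).
\end{proof}

\subsection{The decomposition of $\partial F$}
Fix $\eta$, and let $0<\delta\ll\eta^2$. Set
\begin{equation}\label{eq:Z}
W=\SSS\setminus(L\times\inter\Delta),\qquad
Z=\frac{L\times\{\delta/\eta\le|x|\le\eta\}}{(p,x)\sim\big(\iota p,\ \delta\chi(p)/x\big)} .
\end{equation}
Both manifolds have boundary $L\times\partial\Delta$.

\begin{prop}\label{pr:dec}
$\partial F$ is diffeomorphic to $W\cup Z$, glued by the identity of $L\times\partial\Delta$. The diffeomorphism preserves the orientation on $W$.
\end{prop}

\begin{proof}
In $N$ the equation of $\partial F$ is $y=\delta\chi(p)/x$. Eliminating $y$ we get $\partial F\cap N=Z$.

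On $Q=S^5\setminus\inter N$ the zero set of $f$ is $\Phi(W)\simeq W$. It avoids the corners $|x|=|y|=\eta$, and both $f|_Q$ and $f|_{\partial Q}$ are submersions along it. By Ehresmann's theorem $f|_Q$ is a trivial fibration over a small disc about $0$. This gives an orientation preserving diffeomorphism $W\to\partial F\cap Q$. Over the segment $0\le\delta'\le\delta$ the boundaries of the fibres are also trivialized by $(p,x)\mapsto(p,x,\delta'\chi(p)/x)$, where $|x|=\eta$. The two trivializations agree at $\delta'=0$, so the gluing map $\partial W\to\partial Z$ is isotopic to the identity.
\end{proof}

\subsection{The plumbing graph of $\partial F$}
Following \cite{NP}, we build a graph $\widehat\Gamma$ from $\Gamma$. For each $j=\{i,\sigma(i)\}$ delete the corresponding arrows, and join a new vertex of Euler number $\alpha_j$ to $v(i)$ by a positive edge. If $i\ne\sigma(i)$, join the new vertex also to $v(\sigma(i))$ by a negative edge; here $v(i)=v(\sigma(i))$ is allowed. If $i=\sigma(i)$, join it to a copy of the graph of Lemma \ref{lem:Y} by a negative edge, which replaces the arrow of that graph.

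\begin{center}
\begin{picture}(330,72)(0,-8)
\put(10,35){\circle*{4}}\put(55,35){\circle*{4}}\put(100,35){\circle*{4}}
\put(10,35){\line(1,0){90}}
\put(10,23){\makebox(0,0){$v(i)$}}
\put(55,46){\makebox(0,0){$\alpha_j$}}
\put(100,23){\makebox(0,0){$v(\sigma(i))$}}
\put(78,42){\makebox(0,0){$\ominus$}}
\put(55,0){\makebox(0,0){$i\ne\sigma(i)$}}
\put(180,35){\circle*{4}}\put(225,35){\circle*{4}}\put(270,35){\circle*{4}}
\put(300,50){\circle*{4}}\put(300,20){\circle*{4}}
\put(180,35){\line(1,0){90}}
\put(270,35){\line(2,1){30}}\put(270,35){\line(2,-1){30}}
\put(180,23){\makebox(0,0){$v(i)$}}
\put(225,46){\makebox(0,0){$\alpha_j$}}
\put(247,42){\makebox(0,0){$\ominus$}}
\put(267,46){\makebox(0,0){$-1$}}
\put(314,50){\makebox(0,0){$-2$}}\put(314,20){\makebox(0,0){$-2$}}
\put(240,0){\makebox(0,0){$i=\sigma(i)$}}
\end{picture}
\end{center}

\begin{thm}[N\'emethi--Pint\'er]\label{th:main}
There is an orientation preserving diffeomorphism between $\partial F$ and the plumbed $3$--manifold of $\widehat\Gamma$.
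\end{thm}

\begin{proof}
By \ref{ss:res}, $W$ is plumbed along $\Gamma$, with section and fibre classes $(M_i,L_i^\pi)$ on its $i$--th boundary torus. Let $Z_j$ be the component of $Z$ over $\Upsilon_j$.

\smallskip
{\bf Case 1:} $i\ne\sigma(i)$. Here $Z_j=L_i\times\{\delta/\eta\le|x|\le\eta\}$. The point $(\iota p,x)$ of $L_{\sigma(i)}\times\partial\Delta$ is the point $(p,\delta\chi(p)/x)$ of its inner boundary. Since $\chi$ has degree $\alpha_j$ on $L_i$, in $H_1(Z_j)$ we have
\begin{equation}\label{eq:case1}
M_{\sigma(i)}=-M_i,\qquad L^\pi_{\sigma(i)}=L_i^\pi+\alpha_jM_i .
\end{equation}
Regard $Z_j$ as a block with fibre $M_i$ and section classes $L_i^\pi$ and $-L^\pi_{\sigma(i)}$. By \eqref{eq:euler} its Euler number is $\alpha_j$. Its section and fibre classes on the two tori are $(L_i^\pi,M_i)$ and $-(L^\pi_{\sigma(i)},M_{\sigma(i)})$. By \eqref{eq:edge} it is joined to $v(i)$ by a positive edge and to $v(\sigma(i))$ by a negative one.

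\smallskip
{\bf Case 2:} $i=\sigma(i)$. Identify the oriented circle $L_i$ with $S^1$ so that $\iota p=-p$. On $L_i$ the map $\chi$ has degree $2\alpha_j$, so it has a square root $\kappa:L_i\to S^1$ of degree $\alpha_j$. Then $\kappa(-p)=\pm\kappa(p)$ with a constant sign. If the sign is negative, replace $\kappa$ by $\sqrt{-1}\,\kappa$. In either case $\kappa(p)\kappa(-p)=\chi(p)$. In the coordinate
\[
z=\frac{x}{\sqrt\delta\,\kappa(p)}
\]
the identification in \eqref{eq:Z} becomes $(p,z)\sim(-p,1/z)$. Thus $Z_j=Y$, with $R=\eta/\sqrt\delta$. The curve $z=R$ is the curve $x=\eta\kappa(p)$, hence on the boundary
\begin{equation}\label{eq:case2}
M=M_i,\qquad c=L_i^\pi+\alpha_jM_i .
\end{equation}
Insert a collar between $W$ and $Y$, and regard it as a block with fibre $M_i$ and section classes $L_i^\pi$ and $-c$. By \eqref{eq:case2} its Euler number is $\alpha_j$, and it is joined to $v(i)$ by a positive edge as before. On its other torus the section and fibre classes are $(-c,M)$, while those of $Y$ are $(-M,c)$ by Lemma \ref{lem:Y}. So this edge is negative.

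\smallskip
By Proposition \ref{pr:dec}, $\partial F$ is diffeomorphic to the manifold of $\widehat\Gamma$. This manifold is connected and the orientations agree on $W$, so they agree everywhere.
\end{proof}

\section{The vertical index}

\subsection{The Euler numbers in terms of a transversal section}
It remains to check that Definition \ref{def:alpha} gives the same integers as \cite{NP}. We recall the definitions used there.

A \emph{transversal section} is a germ $H:(\C^3,0)\to(\C,0)$ vanishing on $\Sigma$, such that along $\Sigma^*$ the divisor $H=0$ is smooth and transversal to both sheets of $X$. For a splitting of $f$ this means that
\[
dH=\beta_1\,df_1+\beta_2\,df_2\quad\text{along }\Sigma^*,\qquad \beta_1\beta_2\neq0 .
\]
The product $\mathfrak b=\beta_1\beta_2$ does not depend on the splitting, and its order $\mathfrak v_j$ in $\tau$ on $\Sigma_j$ is the \emph{$H$--vertical index}. Let $d_i$ be a reduced equation of $D_i$, and let $m_i$ be the multiplicity of $d_i\circ\pi$ along $E_{v(i)}$. Write the divisor of $H\circ\Phi$ as $D+D_\sharp$, and put $\lambda_i=-\sum_{k\ne i}D_k\cdot D_i-D_\sharp\cdot D_i$.

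\begin{prop}\label{pr:vert}
Transversal sections exist. For each of them $\mathfrak b$ is meromorphic in $\tau$, and
\[
\alpha_j=\mathfrak v_j+\sum_{i\in j}(\lambda_i-m_i).
\]
\end{prop}

\begin{proof}
For any $H$ vanishing on $\Sigma$ we can write $dH=\beta_1df_1+\beta_2df_2$ along $\Sigma^*$. Then $dH(\xi(p_n))=\beta_na_n(p_n)$ by \eqref{eq:an}, and \eqref{eq:h} gives
\begin{equation}\label{eq:key}
dH(\xi(p_1))\cdot dH(\xi(p_2))=\mathfrak b\,h .
\end{equation}

If $H$ is the derivative of $f$ along a constant vector $\nu$, then $dH(\xi)=\Hess f(\nu,\xi)$. As $h\ne0$, for generic $\nu$ this holomorphic function vanishes identically on none of the $\tilde D_i$. By \eqref{eq:key} such a germ $H$ is a transversal section.

Now let $H$ be any transversal section. In the $i$--th chart $d_i\circ\pi$ is $u^{m_i}w$ times a unit, and $(H\circ\Phi)/d_i$ has order $-\lambda_i$ on $\tilde D_i$. Hence $dH(\xi)=\partial_w(H\circ\Psi)|_{w=0}$ has order $m_i-\lambda_i$ in $u$. The function $\tau$ has order $1$ in $u$ if $i\neq\sigma(i)$, and order $2$ if $i=\sigma(i)$. In both cases the left side of \eqref{eq:key} is holomorphic in $\tau$, of order $\sum_{i\in j}(m_i-\lambda_i)$. Since $h$ has order $-\alpha_j$, the claims follow.
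\end{proof}

The formula of the proposition is the definition of $\alpha_j$ in \cite[\S4.7]{NP}. Thus Theorem \ref{th:main} is exactly the theorem of \cite[\S4.8]{NP}, for every $\pi$ and every $H$. We also see that the \emph{vertical index} $\mathfrak{vi}_j=\mathfrak v_j+\sum_{i\in j}\lambda_i$ equals $\sum_{i\in j}m_i-\ord_\tau h$, so it does not depend on $H$.

\subsection{The gluing in terms of a transversal section}
The description of the gluing in \cite[\S4.5]{NP} follows as well. Let $\Lambda_i$ be the curve $\{H\circ\Phi>0\}$ on $L_i\times\partial\Delta$, oriented like $L_i$.

\begin{cor}
If $i\ne\sigma(i)$, then $M_i=-M_{\sigma(i)}$ and $\Lambda_i=\Lambda_{\sigma(i)}+\mathfrak v_jM_{\sigma(i)}$ in $H_1(Z_j)$. If $i=\sigma(i)$, then $\Lambda_i=c+\mathfrak v_j\,m$ in $H_1(\partial Y)$, where $m=-M_i$.
\end{cor}

\begin{proof}
Near $L_i$ the function $H\circ\Phi$ is $w$ times a nowhere vanishing function, which has winding number $m_i-\lambda_i$ along $L_i$. So $\Lambda_i=L_i^\pi+(\lambda_i-m_i)M_i$. Substitute this into \eqref{eq:case1} and \eqref{eq:case2}, and use Proposition \ref{pr:vert}.
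\end{proof}

\section{Examples}

We apply Definition \ref{def:alpha} to some germs from Mond's list \cite{Mo}. The values agree with those in \cite[\S6]{NP}. The target coordinates are $(x_1,x_2,x_3)$.

\subsection{Germs of type $\Sigma^{1,0}$}
Let $\Phi(s,t)=(s,\,t^2,\,t\,g(s,t^2))$, so that $f=x_2\,g(x_1,x_2)^2-x_3^2$. The two preimages of a double value are $(s,\pm t)$. Along $\Sigma=\{g=x_3=0\}$ we have $\Hess f=2x_2\,dg\otimes dg-2\,dx_3\otimes dx_3$ and $dx_3(\xi)=t\,dg(\xi)$. Hence $h=4x_2\,dg(\xi(p_1))\,dg(\xi(p_2))$, and
\[
\alpha_j=-\ord_\tau x_2-\sum_{i\in j}n_i,
\]
where $n_i$ is the multiplicity of the total transform of $D$ along $E_{v(i)}$.

For the cross--cap ($g=x_1$, one blow up) this gives $\alpha=-1-1=-2$. On the minimal good resolutions it gives $\alpha=-k-2k=-3k$ for $S_{k-1}$ ($g=x_2+x_1^k$, $k\ge2$), and $\alpha=-3-12=-15$ for $F_4$ ($g=x_1^3+x_2^2$).

\subsection{The family $H_k$}
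Here $\Phi(s,t)=(s,\,st+t^{3k-1},\,t^3)$ and $f=x_3^{3k-1}-x_2^3+x_1^3x_3+3x_1x_2x_3^k$. The curve $\Sigma$ is parametrized by $(\tau^{3k-2},-\tau^{3k-1},\tau^3)$. The preimages of this point are $(s,t)=(\tau^{3k-2},\omega\tau)$, where $\omega^2+\omega+1=0$. On the minimal good resolution we can take $u=t$ and $w=s/t^{3k-2}-\omega^{-1}$. Then $\xi=t^{3k-2}(1,t,0)$, and
\[
h=\tau^{6k-4}\big(\partial^2_{x_1}f-\tau\,\partial_{x_1}\partial_{x_2}f+\tau^2\partial^2_{x_2}f\big)=9\,\tau^{9k-3}.
\]
Thus $\alpha=-9k+3$.

\begin{thebibliography}{99}

\bibitem{Cu} O. Curmi, \emph{Topology of smoothings of non-isolated singularities of complex surfaces}, arXiv:1910.04145.

\bibitem{EN} D. Eisenbud and W. D. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton Univ. Press, 1985.

\bibitem{Fr} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

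\bibitem{GP} R. Gim\'enez Conejero and G. Pint\'er, \emph{Signature of the Milnor fiber of parametrized surfaces}, arXiv:2401.14951.

\bibitem{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{MP} F. Michel and A. Pichon, \emph{Carrousel in family and non-isolated hypersurface singularities in $\C^3$}, arXiv:1011.6503.

\bibitem{Mi} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{Mo} D. Mond, \emph{On the classification of germs of maps from $\mathbb R^2$ to $\mathbb R^3$}, Proc. London Math. Soc. 50 (1985), 333--369.

\bibitem{NP} A. N\'emethi and G. Pint\'er, \emph{The boundary of the Milnor fibre of certain non-isolated singularities}, Period. Math. Hungar. 77 (2018), 34--57. Section numbers refer to arXiv:1902.01229.

\bibitem{NSz} A. N\'emethi and \'A. Szil\'ard, \emph{Milnor fiber boundary of a non-isolated surface singularity}, Lecture Notes in Math. 2037, Springer, 2012.

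\bibitem{Ne} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem{P} G. Pint\'er, \emph{On certain complex surface singularities}, Ph.D. thesis, arXiv:1904.12778.

\bibitem{PT} G. Pint\'er and T. Terpai, \emph{The boundary of the Milnor fibre and a linking invariant of finitely determined germs}, arXiv:2304.12672.

\bibitem{Si} D. Siersma, \emph{Variation mappings on singularities with a 1-dimensional critical locus}, Topology 30 (1991), 445--469.

\bibitem{Sig} B. Sigur$\eth$sson, \emph{The boundary of the Milnor fiber of the singularity $f(x,y)+zg(x,y)=0$}, arXiv:1702.03752.

\bibitem{Wall} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. 13 (1981), 481--539.

\end{thebibliography}

\end{document}
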